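\documentclass[11pt,reqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short derivation of the resonant frequencies and blow-up estimates for two subwavelength resonators in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Li and Xu found the asymptotics of the two subwavelength resonances of a symmetric pair of high-contrast inclusions in the two-dimensional Helmholtz system. We give a short proof of their theorem. Both frequencies solve a scalar equation of the same form, which comes from the divergence theorem and is solved by a contraction in the logarithm of the wave number. Only the leading term of the Hankel function is used, and no Gohberg--Sigal theory is needed. The argument also shows that the two resonances are the only small ones and that they lie below the real axis. In addition, we obtain the gradient estimates between the inclusions from a single quadratic barrier.
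\end{abstract}

\section{Introduction}

An inclusion whose density is much lower than that of its surroundings resonates at wavelengths far larger than its size. The standard example is the Minnaert resonance of an air bubble in water, which was analyzed in two and three dimensions by Ammari, Fitzpatrick, Gontier, Lee and Zhang \cite{AFGLZ}. Finite systems of such resonators are reviewed in \cite{ADH}. For a pair of them the resonance splits in two, and the field may concentrate in the gap. In three dimensions this was studied for spheres in \cite{ADY} and for convex bodies in \cite{LZ}.

The planar pair was treated by Dong, Li and Xu \cite{DLX}. Let $\delta$ be the density contrast. Their main result \cite[Theorem 4.1]{DLX} states that one resonant frequency is determined by a balance between $\omega^2\ln\omega$ and $\delta$, that the other is of order $\sqrt\delta$, and that the eigenfunctions are given to leading order by explicit densities. Their proof takes existence from Gohberg--Sigal theory. It then expands the Neumann--Poincar\'e operator through the orders $k^2\ln k$ and $k^2$, integrates both correction terms, constructs a series in $1/\ln k$, and diagonalizes a $2\times2$ system. Expansions to the same orders underlie the work of Cao \cite{Cao} on several planar resonators and that of Li, Xu and Yang \cite{LXY} on planar elasticity.

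In this paper, we prove that theorem without computing any correction term. We take the boundary value of the mode as the unknown, and treat even and odd modes separately. In each class a Neumann series produces the only possible mode. The divergence theorem shows that it is a true mode exactly when
\[
k_b^2|D|=\delta\,a_\pm(k)\,(1+r_\pm(k)).
\]
Here $k$ and $k_b$ are the outer and inner wave numbers, $|D|$ is the total area, $a_\pm$ is a capacity, and $r_\pm$ is small and holomorphic. In the variable $\ln k$ this is a fixed point equation for a contraction of a half-strip. Existence, uniqueness and the asymptotics all follow from it; see Theorem \ref{thm:main}.

Several ingredients are borrowed. Passing to Dirichlet-to-Neumann maps, and restoring invertibility by a term of finite rank, is the method of Feppon and Ammari \cite{FA}. It was extended to several resonators by Ammari and Kosche \cite{AKo}. Those papers work in three dimensions and expand in powers of the frequency. The invertibility of the planar single-layer operator at low frequency is known \cite{AFGLZ,DLX,Cao}, and we include its short proof. Solving a resonance condition by a logarithm and a contraction is a familiar device; a recent instance is \cite{Ka}. Our contribution is to combine these with a relative error estimate for the flux, \eqref{eq:flux2} below, so that the logarithmic resonance and the regular one need no separate treatment.

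We also revisit the gradient estimates of \cite[Section 5]{DLX}. They are proved there by an energy iteration of the kind used in \cite{BLL,JLX}. As in those papers, we subtract a function that interpolates the boundary values across the gap. We then replace the iteration by the maximum principle, whose use in narrow regions follows \cite{BLY,W,SW}.

Section \ref{sec:setup} states the problem and Section \ref{sec:pre} contains two preparatory lemmas. The main theorem is proved in Section \ref{sec:res}. Section \ref{sec:blow} and the Appendix concern nearly touching inclusions, and are not used in that proof.

\section{Mathematical set-up}\label{sec:setup}

Let $D_1,D_2\subset\R^2$ be bounded connected open sets with $C^{2,\alpha}$ boundaries, $0<\alpha<1$, and disjoint closures. As in \cite[Section 4]{DLX}, $D_2$ is the image of $D_1$ under the reflection $(x_1,x_2)\mapsto(x_1,-x_2)$. The words \emph{even} and \emph{odd} refer to this reflection. Put $D=D_1\cup D_2$, and let $\nu$ be its outward normal.

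Let $v$ and $v_b$ be the wave speeds outside and inside $D$, and let $\delta>0$ be the ratio of the inner to the outer density. For a frequency $\omega$, set
\[
k=\omega/v,\qquad k_b=\omega/v_b=\tau k,\qquad \tau=v/v_b .
\]
Throughout Sections \ref{sec:pre} and \ref{sec:res}, constants depend only on $D$ and on positive upper and lower bounds for $v$ and $v_b$. We look for outgoing solutions of
\begin{equation}\label{eq:pde}
\begin{cases}
(\Delta+k^2)u=0 &\text{in }\R^2\setminus\overline D,\\
(\Delta+k_b^2)u=0 &\text{in }D,\\
u|_+=u|_-,\quad \delta\,\partial_\nu u|_+=\partial_\nu u|_- &\text{on }\partial D,
\end{cases}
\end{equation}
where $+$ marks exterior traces and $-$ interior ones.

Write $G^k(x)=-\frac{\ri}{4}H_0^{(1)}(k|x|)$. The single-layer potential and the Neumann--Poincar\'e operator $K^{k,*}$ satisfy
\begin{equation}\label{eq:jump}
S^k\varphi(x)=\int_{\partial D}G^k(x-y)\varphi(y)\,ds(y),\qquad
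\partial_\nu S^k\varphi|_\pm=\Big(\pm\frac12I+K^{k,*}\Big)\varphi .
\end{equation}
The same formulas with the kernel $\frac1{2\pi}\ln|x|$ define $S$ and $K^*$. The function
\begin{equation}\label{eq:mode}
u=S^{k_b}\varphi\ \text{ in }D,\qquad u=S^k\psi\ \text{ in }\R^2\setminus\overline D
\end{equation}
solves \eqref{eq:pde} if and only if $(\varphi,\psi)\in L^2(\partial D)^2$ lies in the kernel of
\[
\Acal(\omega,\delta)=\begin{pmatrix}S^{k_b}&-S^k\\[2pt]
-\frac12I+K^{k_b,*}&-\delta\big(\frac12I+K^{k,*}\big)\end{pmatrix}.
\]

\begin{defn}
A number $\omega$ with $\Re\omega>0$ and $\Im\omega<0$ is a \emph{resonant frequency} if $\ker\Acal(\omega,\delta)\ne\{0\}$. A nonzero element $(\varphi,\psi)$ of the kernel is a \emph{resonant eigenfunction}, and \eqref{eq:mode} is its \emph{mode}.
\end{defn}

\section{Preliminaries}\label{sec:pre}

We abbreviate $L^2=L^2(\partial D)$ and $H^1=H^1(\partial D)$, and recall that $H^1\subset C(\partial D)$. The pairing $\pair fg=\int_{\partial D}fg\,ds$ is bilinear. We use the following textbook facts \cite{AK,CK,Kr,Mc}.
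\begin{itemize}
\item[(F1)] Single-layer potentials with $L^2$ densities are continuous in $\R^2$, satisfy \eqref{eq:jump}, and obey Green's formulas on each side of $\partial D$.
\item[(F2)] The operator $S:L^2\to H^1$ is Fredholm of index zero, and $K^*$ is compact on $L^2$.
\item[(F3)] (Rellich) If $k>0$, $u=S^k\psi$ and $\Im\int_{|x|=R}\bar u\,\partial_ru\,ds=0$ for large $R$, then $u$ vanishes in the unbounded component of $\R^2\setminus\overline D$.
\end{itemize}

Logarithms take their principal value. The wave number ranges over
\[
\Sigma=\{k:\ 0<|k|<k_0,\ |\arg k|<\pi\},
\]
where $k_0$ is small and will be decreased finitely many times. The series for the Hankel function has the form
\[
G^k(x)=\frac{\ln|x|}{2\pi}+\eta_k+k^2|x|^2\big(E_1(k^2|x|^2)\ln(k|x|)+E_2(k^2|x|^2)\big),
\]
where $E_1,E_2$ are entire, $\eta_k=\frac1{2\pi}(\ln\frac k2+\gamma)-\frac\ri4$, and $\gamma$ is Euler's constant. Define
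\[
\hat S^k\varphi=S\varphi+\eta_k\pair1\varphi,\qquad Q^k=S^k-\hat S^k .
\]
Since $|x|^2\ln|x|$ is locally $C^{1,\alpha}$, the operator $Q^k$ is holomorphic in $k\in\Sigma$, and on any fixed closed disc $B\supset\overline D$,
\begin{equation}\label{eq:Q}
\|Q^k\varphi\|_{C^{1,\alpha}(B)}\le C|k^2\ln k|\,\|\varphi\|_{L^2},\qquad K^{k,*}-K^*=\partial_\nu Q^k .
\end{equation}
No further information on $E_1$ and $E_2$ will be needed.

Let $\chi_j$ be the characteristic function of $\overline D_j$, and let $\chi_\pm=\chi_1\pm\chi_2$. The first lemma justifies the notation
\[
\xi_j=(\hat S^{k_b})^{-1}\chi_j,\qquad \zeta_j=(\hat S^k)^{-1}\chi_j,\qquad \alpha_{ij}=\pair{\zeta_i}{\chi_j}
\]
of \cite{DLX}. We also set $\zeta_\pm=\zeta_1\pm\zeta_2$ and $a_\pm(k)=-\pair{\chi_\pm}{\zeta_\pm}$.

\begin{lem}\label{lem:S}
The operator $\hat S^k:L^2\to H^1$ has an inverse that is bounded uniformly in $k\in\Sigma$. There is a constant $c$ such that
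\begin{equation}\label{eq:a}
a_+(k)=-\frac{2\pi}{\ln k+c},\qquad a_-=2(\alpha_{12}-\alpha_{11})>0 ,
\end{equation}
and $a_-$ does not depend on $k$. Moreover, $\|\zeta_\pm\|_{L^2}\le C|a_\pm(k)|$.
\end{lem}

\begin{proof}
If $\pair1\varphi=0$ and $\varphi\neq0$, then $S\varphi=\Ocal(|x|^{-1})$ and $\nabla S\varphi=\Ocal(|x|^{-2})$ at infinity. Green's formula and the jump relation give
\begin{equation}\label{eq:energy}
-\pair{\bar\varphi}{S\varphi}=\int_{\R^2}|\nabla S\varphi|^2>0 .
\end{equation}
Hence the map $T(\varphi,t)=(S\varphi+t,\pair1\varphi)$ from $L^2\times\C$ to $H^1\times\C$ is injective. It has index zero by (F2), so it is invertible. Put $(\varphi_0,-c_0)=T^{-1}(0,1)$ and $(\varphi_f,t_f)=T^{-1}(f,0)$. Then $\hat S^k\varphi_0=c_0+\eta_k$ and $\hat S^k\varphi_f=f-t_f$. Thus $\hat S^k$, which has index zero, is onto, and
\[
(\hat S^k)^{-1}f=\varphi_f+\frac{t_f}{c_0+\eta_k}\,\varphi_0 .
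\]
The uniform bound follows, because $|\eta_k|\to\infty$ as $k\to0$.

In particular $\zeta_+=\varphi_0/(c_0+\eta_k)$ and $a_+=-1/(c_0+\eta_k)$, which proves the claims for the sign $+$. Since $\hat S^k$ commutes with the reflection, $\zeta_-$ is odd and has integral zero. Therefore $T(\zeta_-,0)=(\chi_-,0)$, so $\zeta_-$ is real and independent of $k$, and $a_->0$ by \eqref{eq:energy}. Finally, $a_-=-2\pair{\chi_1}{\zeta_-}=2(\alpha_{21}-\alpha_{11})$ by oddness, and $\alpha_{21}=\alpha_{12}$ because $\hat S^k$ has a symmetric kernel.
\end{proof}

By \eqref{eq:Q}, Lemma \ref{lem:S} and a Neumann series, $S^k$ is invertible, its inverse is holomorphic in $k\in\Sigma$, and
\begin{equation}\label{eq:Sinv}
(S^k)^{-1}=(\hat S^k)^{-1}+\Ocal(k^2\ln k)\quad\text{as operators }H^1\to L^2 .
\end{equation}
We may therefore introduce the interior Dirichlet-to-Neumann maps
\[
N_k=\Big(-\frac12I+K^{k,*}\Big)(S^k)^{-1},\qquad N_0=\Big(-\frac12I+K^*\Big)(\hat S^k)^{-1}.
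\]
The second does not depend on $k$, since $N_0f$ is the normal derivative of the harmonic extension of $f$ to $D$. By \eqref{eq:Q} and \eqref{eq:Sinv},
\begin{equation}\label{eq:N}
N_k=N_0+\Ocal(k^2\ln k)\quad\text{as operators }H^1\to L^2 .
\end{equation}
Let $P$ be the orthogonal projection of $L^2$ onto the span of $\chi_1$ and $\chi_2$.

\begin{lem}\label{lem:N}
The operator $N_0+P:H^1\to L^2$ is invertible. For $\chi=\chi_\pm$ and $f\in H^1$,
\begin{equation}\label{eq:div}
\pair\chi{N_kf}=-k^2|D|\,\big(1+\Ocal(\|f-\chi\|_{H^1}+|k^2\ln k|)\big).
\end{equation}
\end{lem}

\begin{proof}
By (F2), $N_0+P$ has index zero. If $(N_0+P)f=0$ and $F$ is the harmonic extension of $f$, then pairing with $\bar f$ gives $\int_D|\nabla F|^2+\|Pf\|_{L^2}^2=0$. So $F$ is constant on each $D_j$, and $f=Pf=0$.

For \eqref{eq:div}, let $\varphi=(S^k)^{-1}f$ and $U=S^k\varphi$. The divergence theorem gives
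\[
\pair\chi{N_kf}=\int_D\chi\,\Delta U=-k^2\int_D\chi\,U .
\]
The function $U-\chi-Q^k\varphi=\hat S^k\varphi-\chi$ is harmonic in $D$. By the maximum principle,
\[
\sup_D|U-\chi|\le\sup_{\partial D}|f-\chi|+2\sup_{\overline D}|Q^k\varphi|\le C\big(\|f-\chi\|_{H^1}+|k^2\ln k|\big).
\]
Since $\chi^2=1$ in $D$, this proves \eqref{eq:div}.
\end{proof}

\section{The analysis of the two resonances}\label{sec:res}

Take $k_0$ so small that Section \ref{sec:pre} applies to both $k$ and $k_b$, and write
\[
\mu=|k^2\ln k|+\delta .
\]
The first row of $\Acal(\omega,\delta)(\varphi,\psi)=0$ says that
\begin{equation}\label{eq:dens}
\varphi=(S^{k_b})^{-1}f,\qquad\psi=(S^k)^{-1}f
\end{equation}
for some $f\in H^1$, which is the boundary value of the mode. The second row then reads $L(k)f=0$, where
\[
L(k)=N_{k_b}-\delta N_k-\delta(S^k)^{-1}=N_0+\Ocal(\mu).
\]
Thus \eqref{eq:dens} identifies $\ker\Acal(\omega,\delta)$ with $\ker L(k)$. Since $L(k)$ commutes with the reflection, this kernel is the direct sum of its even part $\ker_+L(k)$ and its odd part $\ker_-L(k)$.

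\begin{lem}\label{lem:red}
Let $k_0$ and $\delta$ be small. For each sign there are functions $f_\pm(k)=\chi_\pm+\Ocal(\mu)$ in $H^1$ and $r_\pm(k)=\Ocal(\mu)$ in $\C$, holomorphic in $k\in\Sigma$, with the following property. If
\begin{equation}\label{eq:scalar}
k_b^2|D|=\delta\,a_\pm(k)\,\big(1+r_\pm(k)\big),
\end{equation}
then $\ker_\pm L(k)$ is spanned by $f_\pm(k)$. Otherwise it is $\{0\}$.
\end{lem}

\begin{proof}
Fix a sign and drop it from $\chi,\zeta,a,f,r$. By Lemma \ref{lem:N} and a Neumann series, $L+P$ is invertible. Since $(N_0+P)\chi=\chi$, the function
\[
f=(L+P)^{-1}\chi
\]
equals $\chi+\Ocal(\mu)$. It is holomorphic in $k$ and has the parity of $\chi$.

The projection $P$ sends functions of this parity to multiples of $\chi$. So any $g\in\ker_\pm L$ satisfies $(L+P)g=Pg\in\C\chi$, and is a multiple of $f$. Also $Lf=\chi-Pf\in\C\chi$, so $Lf=0$ if and only if $\pair\chi{Lf}=0$.

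It remains to evaluate this number. Applying \eqref{eq:div} at $k_b$ and at $k$, we get
\begin{equation}\label{eq:flux1}
\pair\chi{N_{k_b}f-\delta N_kf}=-k_b^2|D|\,(1+\Ocal(\mu)).
\end{equation}
For $\psi=(S^k)^{-1}f$ we have $\hat S^k\psi=f-Q^k\psi=\chi+\Ocal(\mu)$. The symmetry of $\hat S^k$ and the bound $\|\zeta\|_{L^2}\le C|a|$ then give
\begin{equation}\label{eq:flux2}
\pair\chi\psi=\pair{\hat S^k\zeta}\psi=\pair\zeta{\hat S^k\psi}=-a\,(1+\Ocal(\mu)).
\end{equation}
Now $\pair\chi{Lf}$ is \eqref{eq:flux1} minus $\delta$ times \eqref{eq:flux2}. The two factors $1+\Ocal(\mu)$ are holomorphic in $k$, being quotients of holomorphic functions. Let $1+r$ be the second divided by the first. Then $\pair\chi{Lf}=0$ is exactly \eqref{eq:scalar}.
\end{proof}

\begin{lem}\label{lem:root}
Fix $k_0$ small enough. For all small $\delta$ and each sign, \eqref{eq:scalar} has exactly one solution $k_\pm$ with $0<|k|\le\re^{-2}k_0$ and $\Re k\ge0$. It satisfies $\Re k_\pm>0$ and $|k_\pm|^2\le C\delta$.
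\end{lem}

\begin{proof}
Put $k=\re^z$, so that $z$ ranges over the closed half-strip
\[
H=\{z:\ \Re z\le\ln k_0-2,\ |\Im z|\le\pi/2\}.
\]
Equation \eqref{eq:scalar} becomes
\[
\re^{2z}=\delta\, b(z),\qquad b(z)=\frac{a_\pm(\re^z)\,(1+r_\pm(\re^z))}{\tau^2|D|}.
\]
The exponential maps the unit disc about each point of $H$ into $\Sigma$. By Cauchy's estimate, both $r_\pm(\re^z)$ and its derivative are uniformly small on $H$ when $k_0$ and $\delta$ are small. By \eqref{eq:a}, $a_\pm(\re^z)$ is either $-2\pi/(z+c)$ or a positive constant. We can therefore fix $k_0$ so that, for all small $\delta$,
\[
\Re b>0,\qquad |b|\le C,\qquad |b'/b|\le1\qquad\text{on }H .
\]
The function $\Phi=\frac12\ln(\delta b)$ then satisfies
\[
|\Im\Phi|<\frac\pi4,\qquad\Re\Phi\le\frac12\ln(C\delta),\qquad|\Phi'|\le\frac12\qquad\text{on }H .
\]
For small $\delta$ it is a contraction of the closed convex set $H$ into itself, and so has exactly one fixed point. Our equation says that $z-\Phi(z)\in\ri\pi\mathbb Z$. As $|\Im(z-\Phi(z))|<3\pi/4$ on $H$, it is equivalent to $z=\Phi(z)$. The first two bounds on $\Phi$ give the last assertion.
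\end{proof}

We can now prove \cite[Theorem 4.1]{DLX}, with the number of resonances made precise.

\begin{thm}\label{thm:main}
There is $\omega_*>0$ such that, for all small $\delta$, the operator $\Acal(\omega,\delta)$ has a nontrivial kernel at exactly two points $\omega_1,\omega_2$ of the half-disc $\{|\omega|\le\omega_*,\ \Re\omega>0\}$. Both are resonant frequencies, and both kernels are one-dimensional. As $\delta\to0$, the following hold.
\begin{itemize}
\item[(i)] $\omega_1=\omega_{1,1}(1+o(1))$, where $\omega_{1,1}$ is the small positive root of
\begin{equation}\label{eq:w11}
\frac{\omega_{1,1}^2}{v_b^2}\ln\Big(\frac{\omega_{1,1}}v\Big)|D_1|+\pi\delta=0 .
\end{equation}
The kernel is spanned by a pair with
\[
\varphi=\xi_1+\xi_2+\Ocal(k_b^2\ln k_b),\qquad\psi=\zeta_1+\zeta_2+\Ocal(k^2\ln k).
\]
\item[(ii)] $\displaystyle\omega_2=v_b\sqrt{\frac{\alpha_{12}-\alpha_{11}}{|D_1|}}\,\sqrt\delta\,(1+o(1))$. The kernel is spanned by a pair with
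\[
\varphi=\xi_1-\xi_2+\Ocal(k_b^2\ln k_b),\qquad\psi=\zeta_1-\zeta_2+\Ocal(k^2\ln k).
\]
\end{itemize}
The errors in $\varphi$ and $\psi$ are measured in $L^2(\partial D)$.
\end{thm}

\begin{proof}
Take $\omega_*=\re^{-2}vk_0$. By Lemmas \ref{lem:red} and \ref{lem:root}, the kernel is nontrivial precisely at $\omega_1=vk_+$ and $\omega_2=vk_-$, and $k_\pm\to0$ as $\delta\to0$.

\emph{Frequencies.} Since $|D|=2|D_1|$ and $\Re k_->0$, the formula for $\omega_2$ is the square root of \eqref{eq:scalar} with the sign $-$. With the sign $+$, equations \eqref{eq:scalar} and \eqref{eq:a} show that $k=k_+$ satisfies
\[
\tau^2|D_1|\,k^2\ln k=-\pi\delta\,(1+o(1)).
\]
By \eqref{eq:w11}, so does $k=\omega_{1,1}/v$. This root exists and tends to $0$, because $t^2|\ln t|$ increases from $0$ on $(0,\re^{-1/2})$. For either value of $k$, taking logarithms of the moduli gives $\ln k=\frac12(1+o(1))\ln\delta$. Hence both $\omega_1$ and $\omega_{1,1}$ equal
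\[
v_b\sqrt{\frac{2\pi\delta}{|D_1|\,|\ln\delta|}}\;(1+o(1)).
\]
In particular $\omega_1\ne\omega_2$, so each kernel is one-dimensional.

\emph{Eigenfunctions.} Since $|a_\pm|\ge1/(C|\ln k|)$, equation \eqref{eq:scalar} gives $\delta\le C|k^2\ln k|$ at both roots. Thus $f_\pm=\chi_\pm+\Ocal(k^2\ln k)$ there. Inserting this into \eqref{eq:dens} and using \eqref{eq:Sinv} gives the formulas for $\varphi$ and $\psi$.

\emph{Imaginary parts.} Let $u$ be the mode with boundary value $f_\pm$. Green's formula and \eqref{eq:pde} give, for large $R$,
\[
\Im\int_{|x|=R}\bar u\,\partial_ru\,ds=-\Im(k^2)\Big(\int_{B_R\setminus D}|u|^2+\frac{\tau^2}\delta\int_D|u|^2\Big).
\]
If $\Im k>0$, then $\Im(k^2)>0$ and $u$ decays exponentially, so letting $R\to\infty$ gives $u=0$. If $k$ is real, (F3) shows that $u$ vanishes in the unbounded component of $\R^2\setminus\overline D$. Both conclusions contradict $|u|=1+\Ocal(\mu)$ on $\partial D$. Hence $\Im k_\pm<0$.
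\end{proof}

\begin{rem}
The two frequencies have different orders only because the even density $\zeta_+$ has nonzero integral and so feels the constant $\eta_k$, whereas the odd density $\zeta_-$ does not.
\end{rem}

\begin{rem}
Theorem \ref{thm:main}, like \cite[Theorem 4.1]{DLX}, concerns a fixed pair of inclusions. We do not claim that its errors are uniform in their distance $\varepsilon$, and we do not treat the joint limit $\varepsilon\sim\delta^\beta$ mentioned in the corollary that follows that theorem.
\end{rem}

\section{Blow-up analysis in the gap}\label{sec:blow}

We now let $\varepsilon=\operatorname{dist}(D_1,D_2)$ be small, in the geometry of \cite[Section 5]{DLX}. From here on, $C$ is independent of $\varepsilon$ and $\delta$. For $|x_1|\le2R_0$, the facing arcs of $\partial D_1$ and $\partial D_2$ are graphs $x_2=h_+(x_1)$ and $x_2=h_-(x_1)$, where
\[
h_\pm(t)=\pm\tfrac12(\varepsilon+\lambda t^2)+\Ocal(|t|^{2+\alpha}),\qquad\|h_\pm\|_{C^{2,\alpha}}\le C,\qquad\lambda>0 .
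\]
Put $d=h_+-h_-$ and $\Omega_r=\{|x_1|<r,\ h_-(x_1)<x_2<h_+(x_1)\}$. Outside $\Omega_{R_0/2}$, the exterior of $D$ is $C^{2,\alpha}$ uniformly in $\varepsilon$. We take $R_0\le1$ so small that $|h_\pm'(t)|\le\min\{C|t|,1/4\}$ and $d(t)$ is comparable to $\varepsilon+\lambda t^2$. We also assume $\varepsilon\le R_0/2$, so that $d(t)\le R_0$ for $|t|\le R_0$.

Fix a disc $B_R\supset\overline D\cup\Omega_{2R_0}$. All estimates are stated in $B_R$, because resonant modes grow at infinity.

\begin{thm}\label{thm:gap}
Let $|k|\le1$, and let $u$ be an $H^1$ solution of $(\Delta+k^2)u=0$ in $B_{2R}\setminus\overline D$ that is continuous up to the boundary. Set
\[
M=\sum_{j=1}^2\|u\|_{C^{1,\alpha}(\partial D_j)}+\sup_{B_{2R}\setminus D}|u|,\qquad J(t)=u(t,h_+(t))-u(t,h_-(t)).
\]
Then
\begin{equation}\label{eq:gap}
\Big|\nabla u(x)-\Big(0,\frac{J(x_1)}{d(x_1)}\Big)\Big|\le C\Big(M+\frac{|x_1|\,|J(x_1)|}{d(x_1)}\Big)\qquad\text{in }\Omega_{R_0},
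\end{equation}
and $|\nabla u|\le CM$ in the rest of $B_R\setminus\overline D$. In particular, in $\Omega_{R_0}$,
\begin{equation}\label{eq:bounds}
|\nabla u(x)|\le\frac{C|J(x_1)|}{\varepsilon+\lambda x_1^2}+CM,\qquad
|\nabla u(0,x_2)|\ge\frac{|J(0)|}\varepsilon-CM .
\end{equation}
\end{thm}

The bounds \eqref{eq:bounds} are those of \cite[Theorems 5.1 and 5.2]{DLX}, localized to $B_R$ and with the lower-order terms expressed through $M$. For the modes themselves they take the following form.

\begin{thm}\label{thm:modes}
Let $u_1$ and $u_2$ be the modes of Theorem \ref{thm:main}. If $\varepsilon$ is small and $\delta$ is small depending on $\varepsilon$, then in $B_R\setminus\overline D$,
\[
|\nabla u_1|\le C,\qquad|\nabla u_2(x)|\le\frac C{\varepsilon+\lambda x_1^2},
\]
and $|\nabla u_2(0,x_2)|\ge1/\varepsilon$ for $|x_2|<\varepsilon/2$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:gap}}

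We use the local $C^{1,\alpha}$ estimate for the Dirichlet problem \cite[Theorem 8.32 and Corollary 8.36]{GT}. On a uniformly smooth region of unit size, it bounds $|\nabla W|$ on a smaller region by $\sup|W|$, $\sup|\Delta W|$ and the $C^{1,\alpha}$ norm of the boundary data. Outside $\Omega_{R_0}$ this gives $|\nabla u|\le CM$ at once.

Fix $|t|<R_0$. Write $d_0=d(t)$, $J_0=J(t)$ and $\Lambda=M+|t||J_0|/d_0$, and use the coordinates
\[
s=x_1-t,\qquad y=x_2-\tfrac12\big(h_+(t)+h_-(t)\big).
\]
Let $w=u-m-J_0y/d_0$, where $m$ is the mean of the two values $u(t,h_\pm(t))$. The traces $\beta_\pm(s)$ of $w$ on the two arcs vanish at $s=0$. Since $|J_0|\le2M$ and $|h_\pm'(x_1)|\le C(|t|+|s|)$, they satisfy
\begin{equation}\label{eq:beta}
|\beta_\pm'(s)|\le C\Lambda\Big(1+\frac{|s|}{d_0}\Big),\qquad[\beta_\pm']_{C^\alpha(|s|\le d_0)}\le CMd_0^{-\alpha}.
\end{equation}

The barrier is $q=s^2-2y^2+2d_0^2$. In $\Omega_{2R_0}$ we have $|y|\le d_0/2+|s|/4$, and hence
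\[
\Delta q=-2,\qquad q\ge\tfrac34s^2+d_0^2 .
\]
On the arcs, \eqref{eq:beta} gives $|w|\le C\Lambda(|s|+s^2/d_0)\le C\Lambda q/d_0$. On the two ends of $\Omega_{2R_0}$ we have $|s|\ge R_0$, so $|w|\le CM/d_0\le C\Lambda q/d_0$. Inside, $|\Delta w|=|k^2u|\le\Lambda/d_0$. The maximum principle, applied to the real and imaginary parts of $w$, yields $|w|\le C\Lambda q/d_0$ in $\Omega_{2R_0}$. In particular $|w|\le C\Lambda d_0$ where $|s|\le d_0$.

Now consider $W=w/d_0$ in the variables $(s,y)/d_0$. The part $|s|\le d_0$ of the gap becomes a uniformly smooth region of unit size. There $|W|+|\Delta W|\le C\Lambda$, and by \eqref{eq:beta} the boundary data have $C^{1,\alpha}$ norm at most $C\Lambda$. The local estimate gives $|\nabla w|\le C\Lambda$ on $s=0$, which is \eqref{eq:gap}. \qed

\subsection{Proof of Theorem \ref{thm:modes}}

Fix $\varepsilon$ and let $\delta\to0$. Fact (F2) also holds with $C^{0,\alpha}(\partial D)$ and $C^{1,\alpha}(\partial D)$ in place of $L^2$ and $H^1$ \cite{Kr}, and \eqref{eq:Q} applies to these spaces as well. So the construction of $f_\pm$ can be repeated in them. It gives the same functions, because $L+P$ is injective on $H^1$. Hence $f_\pm\to\chi_\pm$ in $C^{1,\alpha}(\partial D)$.

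On $B_{2R}\setminus D$ the modes are $S^k\psi=\hat S^k\zeta_\pm+\Ocal(k^2\ln^2k)$. Here $\hat S^k\zeta_+=(S\varphi_0+\eta_k)/(c_0+\eta_k)\to1$ uniformly, and $|\hat S^k\zeta_-|=|S\zeta_-|\le1$ by the maximum principle. Thus $M\le4$ for both modes once $\delta$ is small. The mode $u_1$ is even, so its $J$ vanishes identically. For $u_2$ we have $J\to2$ uniformly. Theorem \ref{thm:gap} now gives all three bounds. \qed

\appendix
\section{Appendix: the coefficient $\alpha_{12}-\alpha_{11}$}

Theorem \ref{thm:gap} also yields the formula of \cite[Appendix A]{DLX},
\[
\alpha_{12}-\alpha_{11}=\frac{2\pi}{\sqrt{\lambda\varepsilon}}+\Ocal(\varepsilon^{(\alpha-1)/2}).
\]
Apply that theorem to $u=S\zeta_-$, for which $k=0$, $M\le3$ and $J=2$. Since $u$ is constant in each $D_j$, we have $\zeta_-=\partial_\nu u|_+$. Therefore
\begin{align*}
\alpha_{12}-\alpha_{11}=-\int_{\partial D_1}\partial_\nu u|_+\,ds
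&=\int_{-R_0}^{R_0}(\partial_2u-h_+'\,\partial_1u)(t,h_+(t))\,dt+\Ocal(1)\\
&=\int_{-R_0}^{R_0}\frac{2+\Ocal(|t|^\alpha)}{\varepsilon+\lambda t^2}\,dt+\Ocal(1).
\end{align*}
The last step uses \eqref{eq:gap} and $d(t)=(\varepsilon+\lambda t^2)(1+\Ocal(|t|^\alpha))$. The substitution $t=\sigma\sqrt{\varepsilon/\lambda}$ gives the formula.

\begin{thebibliography}{99}

\bibitem{ADH} H. Ammari, B. Davies and E. O. Hiltunen, Functional analytic methods for discrete approximations of subwavelength resonator systems, arXiv:2106.12301.

\bibitem{ADY} H. Ammari, B. Davies and S. Yu, Close-to-touching acoustic subwavelength resonators: eigenfrequency separation and gradient blow-up, \emph{Multiscale Model. Simul.} 18 (2020), 1299--1317.

\bibitem{AFGLZ} H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee and H. Zhang, Minnaert resonances for acoustic waves in bubbly media, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 35 (2018), 1975--1998.

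\bibitem{AK} H. Ammari and H. Kang, \emph{Polarization and Moment Tensors}, Springer, 2007.

\bibitem{AKo} H. Ammari and T. Kosche, Nonlinear subwavelength resonances in three dimensions, arXiv:2410.21173.

\bibitem{BLY} E. S. Bao, Y. Y. Li and B. Yin, Gradient estimates for the perfect conductivity problem, \emph{Arch. Ration. Mech. Anal.} 193 (2009), 195--226.

\bibitem{BLL} J. Bao, H. G. Li and Y. Y. Li, Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients, \emph{Arch. Ration. Mech. Anal.} 215 (2015), 307--351.

\bibitem{Cao} J. Cao, Fourier--Galerkin methods for subwavelength resonances in two-dimensional acoustic metamaterials, arXiv:2605.23251.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.

\bibitem{DLX} H. Dong, H. Li and L. Xu, The analysis of resonant frequencies and blow-up estimates of close-to-touching subwavelength resonators in the two-dimensional Helmholtz system, arXiv:2511.16387.

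\bibitem{FA} F. Feppon and H. Ammari, Subwavelength resonant acoustic scattering in fast time-modulated media, \emph{J. Math. Pures Appl.} 187 (2024), 233--293.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{JLX} H. Ju, H. G. Li and L. Xu, Estimates for elliptic systems in a narrow region arising from composite materials, \emph{Quart. Appl. Math.} 77 (2019), 177--199.

\bibitem{Ka} M. Kaminaga, Black-hole echo resonance spectra and source dependence in a controlled transfer-function model, arXiv:2606.03256.

\bibitem{Kr} R. Kress, \emph{Linear Integral Equations}, 3rd ed., Springer, 2014.

\bibitem{LXY} H. Li, L. Xu and H. Yang, Mathematical analysis of subwavelength resonances and gradient blow-up for two close-to-touching inclusions within the two-dimensional elasticity, arXiv:2606.17007.

\bibitem{LZ} H. G. Li and Y. Zhao, The interaction between two close-to-touching convex acoustic subwavelength resonators, arXiv:2305.13789.

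\bibitem{Mc} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{SW} M. Sherman and B. Weinkove, The perfect conductivity problem with arbitrary vanishing orders and non-trivial topology, arXiv:2301.03682.

\bibitem{W} B. Weinkove, The insulated conductivity problem, effective gradient estimates and the maximum principle, arXiv:2103.14143.

\end{thebibliography}

\end{document}
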